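\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Exact solutions of the string equations in the Toda hierarchy\\
and the hermitian matrix model of complex size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\tau$-function of the dispersionful 1-Toda hierarchy is constructed for
every confining polynomial potential. It is an explicit Fredholm determinant,
entire in the continuous variable $x$, which satisfies the string equations
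exactly and equals the $n\times n$ Hermitian matrix integral at
$x=\epsilon n$. The formal solution of Mart\'{\i}nez Alonso and Medina is
proved to be its asymptotic expansion in the one-cut case. For generic real
potentials and small $\epsilon$ the solution has no poles on $x\geq0$, whatever
phase transitions occur there. The possible interpolations are classified at
the negative integers by a dual matrix model.
\end{abstract}

\section{Introduction}

The partition function of the Hermitian matrix model has been known to be a
$\tau$-function of the Toda hierarchy since \cite{ger,mar}. We consider
potentials
\[
V(z)=\sum_{k=1}^d t_kz^k,\qquad d\ \text{even},\qquad
t\in\mT:=\{t\in\C^d:\ \re t_d<0\},
\]
and normalize it as
\begin{equation}\label{par}
Z_n(t):=\frac1{n!}\int_{\R^n}\prod_{i<j}(z_i-z_j)^2\prod_{k=1}^n e^{V(z_k)}dz_k .
\end{equation}
In the large $N$-limit one replaces $t$ by $t/\epsilon$ and treats
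$x=\epsilon n$ as a continuous variable. The lattice then becomes the
\emph{dispersionful} 1-Toda hierarchy, with Lax operator
$\Lambda+u+v\Lambda^{-1}$ and $\Lambda=\exp(\epsilon\partial_x)$.

Mart\'{\i}nez Alonso and Medina \cite{mm} gave an iterative scheme which solves
the string equations of this hierarchy by formal series
\begin{equation}\label{formal}
u=\sum_{k\geq0}\epsilon^ku^{(k)}(x),\qquad v=\sum_{k\geq0}\epsilon^{2k}v^{(2k)}(x).
\end{equation}
They proposed it as the candidate for a solution whose $\tau$-function obeys
\begin{equation}\label{rel}
\tau(\epsilon,\epsilon n,t)=Z_n(t/\epsilon).
\end{equation}
For a formal series \eqref{rel} can only hold asymptotically. Moreover,
\eqref{formal} describes just the one-cut phase, and its coefficients blow up
at critical points. We ask whether an actual function of $x$ satisfies
\eqref{rel} and the equations of \cite{mm}.

The asymptotic meaning of \eqref{formal} \emph{at the lattice points}
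$x=\epsilon n$ is well established \cite{dkmvz,em,bi,bg}. It is also known that
the string equations are isomonodromic \cite{fik} and that $Z_n$ is an
isomonodromic $\tau$-function \cite{beh}, so solutions with non-integer $n$ are
implicit in that theory. More recently, transseries meant to describe the model
for complex $N$ have been proposed and tested numerically \cite{kager}; they
involve the anti-eigenvalues of \cite{mss}. We know of no earlier construction
of an entire $\tau$-function with the properties listed below.

Our main result is an explicit function $\tau(\epsilon,x,t)$, depending on a
contour on which $e^{-V}$ decays, such that:
\begin{enumerate}
\item It is entire in $x$. It satisfies the Toda flows, the string equations
and \eqref{rel} exactly, for all $t\in\mT$ and $\epsilon>0$ (Theorem 1).
\item Its leading coefficients at $x=-\epsilon n$ are matrix integrals with
potential $-V$. Every non-degenerate entire interpolation has these same
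coefficients, for a unique contour (Theorem 2).
\item For real $V$ one contour, independent of $x$ and $\epsilon$, gives the
expansions \eqref{formal} and the topological expansion of $\log\tau$. They hold
uniformly in a complex neighbourhood of every regular one-cut value of $x$
(Theorem 3).
\item If the global maxima of $V$ are non-degenerate and $\epsilon$ is small,
this $\tau$ is positive on all of $x\geq0$, including critical points and
multi-cut phases (Theorem 4).
\end{enumerate}

The construction uses the integrable operators of \cite{iiks}. Continuing a
correlation kernel in the number of particles goes back to the Whittaker kernel
\cite{bo}. Parabolic cylinder functions of non-integer order appear in
determinants for Painlev\'e II and IV \cite{des,xxz}; in particular \cite{xxz}
extends the Hermite kernel in this way on a half-line. The ingredient added
here is a second contour, crossing the real line, which keeps the string
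equations valid for every potential.

Section 2 sets up the equations and solves the Gaussian case. Section 3
introduces the determinant and proves Theorems 1 and 2. Section 4 deals with
the semiclassical expansions, and Section 5 with regularity through critical
points.

\section{String equations in the dispersionful 1-Toda hierarchy}

\subsection{The hierarchy and the string equations}

Until Section 4 we absorb $\epsilon$ into the variables. Thus $\nu=x/\epsilon$,
$t$ stands for $t/\epsilon$, $\Lambda=\exp\partial_\nu$ and
$\partial_k=\partial/\partial t_k$. For $X=\sum_jX_j\Lambda^j$ we write $X_+$ and
$X_-$ for the parts with $j\geq0$ and $j<0$. A function $\tau(\nu,t)$ defines
\begin{equation}\label{uv}
u=\partial_1\log\frac{\tau(\nu+1)}{\tau(\nu)},\qquad
v=\frac{\tau(\nu+1)\,\tau(\nu-1)}{\tau(\nu)^2},\qquad L=\Lambda+u+v\Lambda^{-1}.
\end{equation}
The Toda equations, for $1\leq k\leq d$, are
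\begin{equation}\label{toda}
\partial_kL=[(L^k)_+,L],\qquad
\partial_k\log\frac{\tau(\nu+1)}{\tau(\nu)}=(L^k)_0,\qquad
\partial_1\partial_k\log\tau=(L^k)_{-1},
\end{equation}
and the string equations are
\begin{equation}\label{string}
V'(L)_0=0,\qquad V'(L)_{-1}=-\nu .
\end{equation}
The pair \eqref{string} is the system to which \cite{mm} reduces its operator
constraints, once the constants and the second set of times are absorbed into
$V$.

\subsection{Dual cycles and a Riemann--Hilbert problem}

The function $e^{-V}$ decays in the directions $\vartheta_j=(2j-1)\pi/d$,
$1\leq j\leq d$. Let $\gamma_j$ be a simple polygonal path from $0$ to $\infty$
which starts vertically and ends with a half-line of direction $\vartheta_j$.
It runs in the upper half-plane $\C_+$ if $j\leq d/2$, and in the lower one
$\C_-$ otherwise. A \emph{cycle} is a combination $\mC=\sum c_j\gamma_j$ with
$c_j\in\C$ and $\sum c_j=0$. Its intersection number with $\R$ is
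$\iota=\sum_{j\leq d/2}c_j$, and we call it \emph{dual} if $\iota=1$. Dual
cycles form an affine space of dimension $d-2$. Near the origin each of them is
the imaginary axis oriented upwards.

Fix a dual cycle and put
\[
A:=\frac1{\sqrt{2\pi}\,\Gamma(\nu)},\qquad B:=\frac1{\sqrt{2\pi}\,\Gamma(1-\nu)} .
\]
We seek a $2\times2$ matrix $Y$, holomorphic off $\R\cup\mC$, with
\begin{equation}\label{norm}
Y=\big(I+Y_1z^{-1}+O(z^{-2})\big)z^{\nu\sigma_3},\qquad z\to\infty,\quad|\arg z|<\pi .
\end{equation}
Its boundary values, in the usual $L^2$ sense, must satisfy $Y_+=Y_-J$, where
$+$ denotes the left side. On $\R_+$, $\R_-$ and $\mC\cap\C_\pm$ the matrix $J$
is respectively
\begin{equation}\label{jump}
\mat{1}{-2\pi iAe^{V}}{0}{1},\qquad
\mat{e^{2\pi i\nu}}{-2\pi iAe^{V}}{0}{e^{-2\pi i\nu}},\qquad
\mat{1}{0}{-2\pi Be^{\pm i\pi\nu}e^{-V}}{1}.
\end{equation}
The last off-diagonal entry is multiplied by the multiplicity of the arc in
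$\mC$. For $\nu=1,2,\dots$ we have $B=0$, and this is the problem of \cite{fik}.

By Liouville's theorem $\det Y=1$ and the solution is unique. Likewise, any row
with the jumps \eqref{jump} is an entire row times $Y$. The identity
\begin{equation}\label{cyc}
4\pi^2iAB\,e^{\pm i\pi\nu}=\pm(e^{\pm2\pi i\nu}-1)
\end{equation}
makes the product of the jumps around the origin trivial. Hence
$Y\diag(1,e^{-V})$ has constant jumps and no monodromy at any vertex. Each
branch of $Y$ therefore extends to an entire function, and the contours can be
deformed.

\subsection{The Gaussian solution}

Let $V_0:=-z^2/2$ and $H_\nu(z):=e^{z^2/4}D_\nu(z)$, where $D_\nu$ is the
parabolic cylinder function. Then $H_\nu(z)$ is entire in $(\nu,z)$, and $H_n$
is the monic Hermite polynomial. By \cite[9.246--9.248]{gr} we have
$H_{\nu+1}=zH_\nu-\nu H_{\nu-1}$, $H_\nu'=\nu H_{\nu-1}$ and
\begin{align*}
H_\nu(z)&\sim z^\nu\Big(1-\frac{\nu(\nu-1)}{2z^2}+\cdots\Big),\qquad|\arg z|<3\pi/4,\\
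\frac{\sqrt{2\pi}}{\Gamma(\nu+1)}\,e^{V_0}H_\nu(z)&=
e^{i\pi\nu/2}H_{-\nu-1}(iz)+e^{-i\pi\nu/2}H_{-\nu-1}(-iz),\\
H_\nu(z)-e^{\pm i\pi\nu}H_\nu(-z)&=
\pm i\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,e^{\pm i\pi\nu/2}e^{-V_0}H_{-\nu-1}(\mp iz).
\end{align*}
Define the columns
\[
p^\pm:=\begin{pmatrix}H_\nu(\pm z)\\ \pm H_{\nu-1}(\pm z)\end{pmatrix},\qquad
q^\pm:=\begin{pmatrix}\mp i\nu H_{-\nu-1}(\mp iz)\\ H_{-\nu}(\mp iz)\end{pmatrix},
\]
and, for $z\in\C_\pm$, the matrix
\[
\Phi:=\big(p^+,\ e^{\mp i\pi\nu/2}q^\pm\big)\quad(\re z>0),\qquad
\Phi:=\big(e^{\pm i\pi\nu}p^-,\ e^{\mp i\pi\nu/2}q^\pm\big)\quad(\re z<0).
\]
The first connection formula gives the jumps \eqref{jump} on $\R$, and the
second gives those on $i\R$. So $\Phi$ solves the problem for $V=V_0$ and
$\mC=i\R$, with $\Phi_1=\left(\begin{smallmatrix}0&\nu\\1&0\end{smallmatrix}\right)$.

\section{The $\tau$-function and the Hermitian model}

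\subsection{A Fredholm determinant}

Let $f:=p^\pm$ on $\R_\pm$ and $f:=q^\pm$ on $\C_\pm$, and write
$f\wedge g:=f_1g_2-f_2g_1$. We introduce a kernel and a complex measure,
\[
K(z,w):=\frac{f(z)\wedge f(w)}{z-w},\qquad
dm:=A\,(e^V-e^{V_0})\,dz|_{\R}+iB\,\big(e^{-V}dz|_{\mC}-e^{-V_0}dz|_{i\R}\big),
\]
and define
\begin{equation}\label{det}
\mZ(\nu,t):=\sum_{k\geq0}\frac1{k!}\int\det[K(z_i,z_j)]_{i,j=1}^k\prod_{i=1}^k dm(z_i),
\qquad \tau:=(2\pi)^{\nu/2}G(\nu+1)\,\mZ .
\end{equation}
Here $G$ is the Barnes function.

The kernel is analytic and polynomially bounded when $z$ and $w$ lie in the
same one of the sets $\R_\pm$, $\C_\pm$. Otherwise $|z-w|\geq c(|z|+|w|)$ on the
contour. Hence
\[
|K(z,w)|\leq C\rho(z)\rho(w),\qquad\rho(z):=|z|^{-1/2}(1+|z|)^C,
\]
locally uniformly in $\nu$. Since $V(0)=V_0(0)$, the density $m$ of $dm$ is
$O(z)$ at the origin, so $\int\rho^2|dm|<\infty$. By Hadamard's inequality the
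$k$-th term of \eqref{det} is at most $k^{k/2}(C\int\rho^2|dm|)^k/k!$. Thus $\mZ$
is holomorphic on $\C\times\mT$, and classical Fredholm theory applies. By
Cauchy's theorem $\mZ$ does not depend on the shape of the paths $\gamma_j$.

\begin{teh}
For every dual cycle, $\tau$ is holomorphic on $\C\times\mT$ and satisfies
\eqref{toda}--\eqref{string} as identities of meromorphic functions. For
$n=0,1,2,\dots$ we have $\tau(n,t)=Z_n(t)$ and
\begin{equation}\label{dual}
\mZ(-n,t)=\frac{i^{-n^2}}{(2\pi)^{n/2}G(n+1)}\,\frac1{n!}
\int_{\mC^n}\prod_{i<j}(z_i-z_j)^2\prod_{k=1}^ne^{-V(z_k)}dz_k .
\end{equation}
\end{teh}

In particular $\tau(0,t)=1$, so $u$ and $v$ are meromorphic in $\nu$ for each
$t$. The proof occupies the next three subsections.

\subsection{$\tau$-function representation}

Put $d\tilde m:=Ae^Vdz|_\R-iBe^{-V}dz|_\mC$, so that $\partial_k\,dm=z^kd\tilde m$.

\begin{lem}
The Riemann--Hilbert problem is solvable if and only if $\mZ\neq0$. In that
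case let $\hat f$ be the solution of
$\hat f(z)+\int K(z,w)\hat f(w)\,dm(w)=f(z)$. Then, for any variation of $m$,
\begin{equation}\label{var}
\delta\log\mZ=\int\hat f'\wedge\hat f\ \delta(dm),\qquad
\mW(z):=(Y^{-1}Y')_{11}=\int\frac{\hat f'\wedge\hat f\,(w)}{z-w}\,d\tilde m(w).
\end{equation}
Moreover
\begin{equation}\label{y1}
(Y_1)_{11}=-\partial_1\log\mZ,\qquad(Y_1)_{12}=\nu\,\frac{\mZ(\nu+1)}{\mZ(\nu)} .
\end{equation}
\end{lem}

\begin{proof}
Let $f^\perp:=(-f_2,f_1)$. Comparing \eqref{jump} for $V$ and $V_0$ shows that
$Y=R\Phi$ is a solution exactly when $R\to I$ and
\[
R_+=R_-(I-2\pi i\,m\,ff^\perp).
\]
Suppose $\mZ\neq0$. The integral equation shows that $\hat f$ is bounded at the
origin, because $m=O(z)$. It also shows that $\hat f$ is analytic along each arc
and polynomially bounded in a sector around each infinite ray. Set
\[
R(z):=I+\int\frac{\hat f(w)f^\perp(w)}{z-w}\,dm(w).
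\]
The integral equation says that $R_\pm f=\hat f$, so the Plemelj formula gives
the required jump. By rotating the rays slightly, we see that $R$ has a complete
expansion at infinity, uniform up to the contour and locally uniform in
$(\nu,t)$. This expansion may be differentiated.

If $\mZ=0$, the homogeneous equation has a scalar solution $\omega\neq0$. The
row $r:=\int\omega f^\perp(z-w)^{-1}dm$ has the jumps of $R$, and $r_\pm f=\omega$.
If $Y$ existed, $r\Phi Y^{-1}$ would be entire and $O(1/z)$. This would force
$\omega=0$, a contradiction.

Taking the commutator with multiplication by $z$ shows that the resolvent
kernel of $K$ is $\hat f(z)\wedge\hat f(w)/(z-w)$ \cite{iiks}. Its diagonal gives
the first formula in \eqref{var}. In terms of the columns of $Y$ we have
\[
\mW=(Y^{1})'\wedge Y^{2}=(Y^{2})'\wedge Y^{1}.
\]
On $\R_+$, on $\R_-$ and on $\mC\cap\C_\pm$ respectively,
\[
Y^1=\hat f,\qquad Y^1_\pm=e^{\pm i\pi\nu}\hat f,\qquad Y^2=e^{\mp i\pi\nu/2}\hat f .
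\]
So by \eqref{jump} the jump of $\mW$ is $-2\pi i\,\hat f'\wedge\hat f$ times the
density of $d\tilde m$. This proves the second formula in \eqref{var}.
Consequently $\partial_k\log\mZ$ is the coefficient of $z^{-k-1}$ in $\mW$. As
$\mW=\nu z^{-1}-(Y_1)_{11}z^{-2}+\cdots$, the first formula in \eqref{y1} follows.

For the last formula let $\nu\neq0$ and
$T:=\left(\begin{smallmatrix}z&-\nu\\1&0\end{smallmatrix}\right)$. The recurrence
for $H_\nu$ gives $f|_{\nu+1}=c\,Tf$, with $c=\pm1$ on $\R_\pm$ and $c=\pm i/\nu$
on $\C_\pm$. In all cases $c^2dm|_{\nu+1}=dm/\nu$. Furthermore
\[
\frac{(Tf)(z)\wedge(Tf)(w)}{\nu\,(z-w)}=K(z,w)+\frac{f_1(z)f_1(w)}{\nu}.
\]
So $\mZ(\nu+1)$ comes from a rank one perturbation of $K$, and
\[
\nu\,\mZ(\nu+1)/\mZ(\nu)=\nu+\int\hat f_1f_1\,dm=(\Phi_1+R_1)_{12}=(Y_1)_{12}.
\]
The case $\nu=0$ follows by continuity.
\end{proof}

The proof of the solvability criterion and of \eqref{var} is unchanged if the
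weights $e^{\pm V}$ are multiplied, away from the origin, by piecewise constant
factors. Then $Y$ merely acquires logarithmic singularities where these factors
change. We use this in Section 4.2.

\subsection{Lax and string equations}

It suffices to work on the dense open set where $\nu$ is not an integer and
$\mZ(\nu+j)\neq0$ for $|j|\leq d+2$. Consider the row
\[
\chi=(\psi,\phi):=(Y_{11},\ \Gamma(\nu)Y_{12}).
\]
Since $\Gamma(\nu)A$ and $Be^{\pm i\pi\nu}/\Gamma(\nu)$ have period one, all the
shifts $\Lambda^j\chi$ have the same jumps. By \eqref{y1},
\[
\psi=z^\nu\Big(1+\frac yz+\cdots\Big),\quad \phi=h\,z^{-\nu-1}+\cdots,\qquad
y=-\partial_1\log\tau,\quad h=\frac{\tau(\nu+1)}{\sqrt{2\pi}\,\tau(\nu)} .
\]
Liouville's theorem gives the following principle.
\begin{itemize}
\item[(U)] A row with the jumps of $\chi$ which is
$\big(O(z^{\nu-1}),O(z^{-\nu-1})\big)$ vanishes.
\end{itemize}
By \eqref{uv} we have $u=y(\nu)-y(\nu+1)$ and $v=h(\nu)/h(\nu-1)$. Hence (U)
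applies to $z\chi-L\chi$, and $L\chi=z\chi$. It also applies to
$(Y_{21},\Gamma(\nu)Y_{22})-\Gamma(\nu)h(\nu-1)^{-1}\Lambda^{-1}\chi$. This gives
$(Y_1)_{21}=\Gamma(\nu)/h(\nu-1)$, so that
\begin{equation}\label{uvY}
u=(Y_1)_{11}(\nu)-(Y_1)_{11}(\nu+1),\qquad v=(Y_1)_{12}(Y_1)_{21}.
\end{equation}

Now let $\partial$ be $\partial_k$ or $\partial_z$, and let $P:=\partial V$, which
is $z^k$ or $V'$. The jumps of $\chi\diag(1,e^{-V})$ do not depend on $(z,t)$.
Therefore $(\partial\psi,\partial\phi-P\phi)$ has the jumps of $\chi$. Adding
$P(L)_-\chi$ and using $P\phi=P(L)\phi$, we obtain a row to which (U) applies.
Thus
\begin{equation}\label{lin}
\partial\psi=-P(L)_-\psi,\qquad\partial\phi=P(L)_+\phi .
\end{equation}
Compare the coefficients of $z^{\nu-1}$ in the first equation and of
$z^{-\nu-1}$ in the second. For $\partial=\partial_k$ we get the last two
equations in \eqref{toda}. For $\partial=\partial_z$ we get \eqref{string}.
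Finally, $\partial_kL-[(L^k)_+,L]$ is a finite difference operator which
annihilates $\psi\sim z^\nu$ for all $z$, so it vanishes.

By \eqref{lin} the wave functions $e^V\psi$ and $\phi$ share the Lax operator
$L$ and the Orlov operator $V'(L)_+$. This is the operator form of the
constraints in \cite{mm}. Times $t_k$ with $k>d$ can be included as formal
parameters: they insert polynomial factors in $dm$, and the proof applies order
by order.

\subsection{The Hermitian matrix model and its dual}

For $\nu=0$ we have $A=0$ and $K=0$ on $\C_\pm$, so $\mZ=1$. For $\nu=n\geq1$ we
have $B=0$ and $p^-=(-1)^np^+$. Up to signs which cancel in \eqref{det}, $AK$ is
the Christoffel--Darboux kernel $\sum_{j<n}\hat H_j(z)\hat H_j(w)$ of the
orthonormal Hermite polynomials. Hence
\[
\mZ(n)=\det\Big[\delta_{jk}+\int_\R\hat H_j\hat H_k(e^V-e^{V_0})\,dz\Big]_{j,k<n}
=\frac{Z_n(t)}{(2\pi)^{n/2}G(n+1)} .
\]
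For $\nu=-n$ we have $A=0$ and $q^-=(-1)^nq^+$. With $z=is$ we find
$q^+=(inH_{n-1}(s),H_n(s))^T$. So $K\,dm$ is the same Christoffel--Darboux kernel
in the variable $s$, taken against $(e^{-V}|_\mC-e^{-V_0}|_{i\R})\,ds$. This gives
\eqref{dual} and completes the proof of Theorem 1.

We now show that no other behaviour at the negative integers can occur.

\begin{teh}
Let $\hat\mZ$ be holomorphic on $\C\times\mT$, and not identically zero in $t$
at any integer $\nu$. Suppose that $\hat\tau:=(2\pi)^{\nu/2}G(\nu+1)\hat\mZ$
satisfies \eqref{toda}--\eqref{string} and $\hat\tau(n,t)=Z_n(t)$ for $n\geq0$.
Then there is a unique dual cycle such that $\hat\mZ=\mZ$ at all integers $\nu$.
\end{teh}

\begin{proof}
We have $v=\nu\hat\mZ(\nu+1)\hat\mZ(\nu-1)/\hat\mZ(\nu)^2$. For generic $t$ the
functions $u$ and $v$ are regular at the integers, and $v(0)=0$. Regard $L$ as a
tridiagonal matrix on the integers. Put $\zeta:=\hat\mZ(-1)$ and
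$\mu_k:=(L^k)_{-1,-1}$.

Since $v(0)=0$, we have $(L^k)_{0,-1}=0$, and the first Toda flow gives
$\partial_1\mu_k=-v(-1)(L^k)_{-2,-1}$. Hence
$\mu_{k+1}=u(-1)\mu_k-\partial_1\mu_k$. As $u(-1)=-\partial_1\log\zeta$, this
means $\zeta\mu_k=(-\partial_1)^k\zeta$. At $\nu=-1$, equations \eqref{toda} and
\eqref{string} now give
\[
\partial_k\zeta=-(-\partial_1)^k\zeta,\qquad
\sum_{k=1}^dk\,t_k(-\partial_1)^{k-1}\zeta=0 .
\]
This system has at most $d-1$ independent solutions, and $\int_\mC e^{-V}dz$ is
a solution for every cycle. If such an integral vanishes identically, its
$t_1$-derivatives at $V=-z^d$ give $\sum_jc_je^{ik\vartheta_j}=0$ for
$1\leq k<d$. Together with $\sum c_j=0$, this forces $\mC=0$. Thus
\[
\zeta=\frac1{i\sqrt{2\pi}}\int_\mC e^{-V}dz
\]
for a unique cycle $\mC$.

To find $\iota$, divide the second string equation by $\nu$ and let $\nu\to0$.
To first order in $v(\nu)$, a lattice path contributing to $(L^k)_{-1}$ crosses
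the bond between the sites $\nu$ and $\nu-1$ exactly once. Since
$v/\nu\to\hat\mZ(1)\zeta$, we get
\[
\frac{(L^k)_{-1}}\nu\ \longrightarrow
\sum_{i+j=k-1}\partial_1^i\hat\mZ(1)\,(-\partial_1)^j\zeta ,
\]
and therefore
\[
-1=\frac1{2\pi i}\int_\mC\int_\R\frac{V'(w)-V'(z)}{w-z}\,e^{V(w)-V(z)}\,dw\,dz .
\]
The inner integral is the $z$-derivative of
$e^{-V(z)}\int_\R e^{V(w)}(w-z)^{-1}dw$, which jumps by $2\pi i$ across $\R$. So
the right side equals $-\iota$ (compare the intersection pairing in \cite{ber}),
and $\mC$ is dual.

Finally, $\hat\mZ$ and $\mZ$ agree at $\nu=0,-1$. Both satisfy
\[
\nu\,\mZ(\nu+1)\mZ(\nu-1)=\mZ\,\partial_1^2\mZ-(\partial_1\mZ)^2,
\]
which then determines the values at $\nu=-2,-3,\dots$
\end{proof}

Different dual cycles give different functions $\mZ(-1)$. So for $d\geq4$ the
conditions \eqref{rel}, \eqref{toda} and \eqref{string} do not determine the
solution, in contrast with the uniqueness of the series \eqref{formal}.

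\subsubsection*{Example}

Let $V=t_1z+t_2z^2$ be real, with $\kappa^2:=-2t_2$ and $z_*:=-t_1/2t_2$. The
branches of $\Phi$ are entire, so its contour may be translated. Hence $Y$ is
$\Phi(\kappa(z-z_*))$ up to constant diagonal factors. Since
$(\Phi^{-1}\Phi')_{11}=\nu z^{-1}+\nu^2z^{-3}+\cdots$, formula \eqref{var} gives
$\partial_1\log\mZ=\nu z_*$ and $\partial_2\log\mZ=\nu z_*^2+\nu^2/\kappa^2$. Thus
\begin{equation}\label{gauss}
\mZ=(-2t_2)^{-\nu^2/2}\exp(-\nu t_1^2/4t_2).
\end{equation}

\section{Semiclassical expansions}

We now restore $\epsilon$ and write $\tau(\epsilon,x):=\tau(x/\epsilon,t/\epsilon)$.
From here on $V$ is real and
\[
V(z)\leq V(0)=0\qquad(z\in\R).
\]
This is achieved by translating $z$ and subtracting a constant, which shifts $u$
and multiplies $Z_n$ by an explicit exponential.

The open set $\{z\in\C_+:\re V>0\}$ has a component with $0$ on its boundary.
By the maximum principle this component is unbounded, so it contains a half-line
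of some direction $\vartheta_j$. We call the dual cycle
$\mC=\gamma_j-\bar\gamma_j$ \emph{adapted} to $V$. It depends on neither $x$ nor
$\epsilon$.

Let $\mu$ be the positive measure of mass $x$ on $\R$ which maximizes
$\int Vd\mu+\iint\log|z-w|\,d\mu\,d\mu$. Put $g(z):=\int\log(z-w)\,d\mu(w)$. Then
$V+2\re g-\ell$ is non-positive on $\R$ and vanishes on the support of $\mu$, for
some constant $\ell$. We call $x$ a \emph{regular one-cut} value if
\[
d\mu=\frac1{2\pi}M(z)\sqrt{(z-a)(b-z)}\,dz\quad\text{on }[a,b],
\]
with $M>0$ on $[a,b]$, and if the inequality is strict off $[a,b]$. With
$r(z):=\sqrt{(z-a)(z-b)}\sim z$ we then have $V'+2g'=-Mr$, where $M$ is a
polynomial. The endpoints solve the hodograph equations of \cite{mm},
\begin{equation}\label{hod}
\oint\frac{V'}{r}\,\frac{dz}{2\pi i}=0,\qquad
\oint\frac{zV'}{r}\,\frac{dz}{2\pi i}=-2x .
\end{equation}
Their Jacobian with respect to $(a,b)$ is $\frac14(b-a)M(a)M(b)\neq0$.

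\begin{teh}
Let $\mC$ be adapted and let $x_0>0$ be a regular one-cut value. There is a
complex neighbourhood of $x_0$ on which $\tau(\epsilon,x)\neq0$ for small
$\epsilon>0$, and on which, uniformly as $\epsilon\to0$,
\begin{gather*}
u\sim\sum_{k\geq0}\epsilon^ku^{(k)}(x),\qquad
v\sim\sum_{k\geq0}\epsilon^{2k}v^{(2k)}(x),\\
\log\tau\sim\frac x\epsilon\log2\pi+\frac1{12}\log\epsilon
+\sum_{k\geq0}\epsilon^{2k-2}F^{(2k)}(x).
\end{gather*}
The first two series are those of \cite{mm}, with $u^{(0)}=(a+b)/2$ and
$v^{(0)}=(b-a)^2/16$. The $F^{(2k)}$ are holomorphic, and for real $x$ they are
the coefficients of the large $N$-expansion of \eqref{par}.
\end{teh}

\subsection{The expansions of $(u,v)$}

Define
\[
\xi_b:=V+2g-\ell=-\int_b^zMr\,dz,\qquad
\xi_a:=-\int_a^zMr\,dz=\xi_b\mp2\pi ix\quad(z\in\C_\pm).
\]
We write $\xi$ for $\xi_b$ to the right of $\mC$ and for $\xi_a$ to its left.

First take $x=x_0$. On $[a,b]$ we have $2\re g=\ell-V\geq\ell$. The minimum
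principle then gives $2\re g>\ell$ everywhere else, that is
\begin{equation}\label{sign}
\re\xi>\re V\qquad\text{on }\C\setminus[a,b].
\end{equation}
Since $V(0)=0$ and $\re\xi\leq0$ on $\R$, this forces $0\in[a,b]$. At an endpoint
$V'=-2g'\neq0$, so in fact $0\in(a,b)$.

By the Cauchy--Riemann equations $\re\xi>0$ just above and below $(a,b)$. By
\eqref{sign} the same holds on the component used to define $\mC$. For small
$\eta$ we may therefore take $\mC$ to consist of $[-i\eta,i\eta]$ and two
\emph{tails}, on which $\re\xi\geq c(1+|z|)$.

For complex $x$ near $x_0$, equations \eqref{hod} continue $a$, $b$, $M$, $g$ and
$\ell$ holomorphically. We deform $\R$ slightly, keeping it through $0$, so that
it passes through $a(x)$ and $b(x)$. The identities below persist, and so do the
strict inequalities on the parts of the contour where they are used.

Let $D:=\diag\big(e^{-\ell/\epsilon}/(-2\pi iA),\,1\big)$ and
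$S:=DYe^{-g\sigma_3/\epsilon}D^{-1}$. Then $S=I+S_1/z+\cdots$ at infinity. By
\eqref{cyc}, its jumps on $(a,b)$, on the rest of $\R$ and on $\mC\cap\C_\pm$ are
\[
\mat{e^{-\xi_+/\epsilon}}{1}{0}{e^{-\xi_-/\epsilon}},\qquad
\mat{1}{e^{\xi/\epsilon}}{0}{1},\qquad
\mat{1}{0}{\pm(e^{-\xi_a/\epsilon}-e^{-\xi_b/\epsilon})}{1}.
\]
On $\R_-$ the factors $e^{\pm2\pi i\nu}$ of \eqref{jump} have turned $\xi_b$ into
$\xi_a$.

Open a lens whose lips join $a$ to $b$ through $\pm i\eta$. In its upper and
lower halves multiply $S$ on the right by
$\left(\begin{smallmatrix}1&0\\ \mp e^{-\xi/\epsilon}&1\end{smallmatrix}\right)$.
The jump on $[-i\eta,i\eta]$ then \emph{cancels exactly}, because $\xi=\xi_a$ on
one side and $\xi=\xi_b$ on the other. The remaining jumps are:
\begin{itemize}
\item $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $(a,b)$;
\item $\left(\begin{smallmatrix}1&0\\e^{-\xi/\epsilon}&1\end{smallmatrix}\right)$
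on the lips, and
$\left(\begin{smallmatrix}1&e^{\xi/\epsilon}\\0&1\end{smallmatrix}\right)$ on the
rest of $\R$;
\item $I+O(e^{-c/\epsilon})$, in $L^1\cap L^\infty$, on the tails.
\end{itemize}

Apart from the exponentially small tails, this is the one-cut problem of
\cite{dkmvz,em}, and nothing in it requires $x/\epsilon$ to be an integer. We use
the following facts from that analysis. Airy functions solve the problem exactly
in two small discs around $a$ and $b$. On the boundary circles they match the
algebraic solution with jump
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, up to a factor with a
complete expansion $I+O(\epsilon)$ in powers of $\epsilon$. All other jumps are
exponentially close to $I$. The resulting small-norm problem is solvable for
small $\epsilon$. Its Neumann series expands $S$ away from the contour, and also
$S_1$, in integer powers of $\epsilon$, with
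$(S_1)_{12}(S_1)_{21}=(b-a)^2/16+O(\epsilon)$.

The local solutions are explicit in $\xi_a$ and $\xi_b$. So these expansions are
uniform in $x$, and their coefficients are holomorphic. By Lemma 1,
$\mZ\neq0$.

Write $g=x\log z+g_1/z+\cdots$. Then $(Y_1)_{11}=(S_1)_{11}+g_1/\epsilon$ and
$(Y_1)_{12}(Y_1)_{21}=(S_1)_{12}(S_1)_{21}$. The function $\partial_xg'$ is a
polynomial divided by $r$ and behaves like $1/z$, so it equals $1/r$. Hence
$-\partial_xg_1=(a+b)/2$. By \eqref{uvY}, $u$ and $v$ have complete expansions
with the stated leading terms.

By Theorem 1 these expansions solve the string equations formally. The Jacobian
of \eqref{hod} does not vanish, so there is only one formal solution with these
leading terms. It is therefore the solution \eqref{formal} of \cite{mm}.

\subsection{The free energy}

Let $V_G$ be the quadratic potential with $V_G(0)=0$ whose measure $\mu$ of mass
$x_0$ has the same support $[a,b]$. Put $V_s:=sV+(1-s)V_G$; the same
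interpolation is used in \cite{bg}. At $x=x_0$ the endpoints do not depend on
$s$, while $M$ and $\xi$ are affine in $s$. So one lens and one pair of discs
serve for all $s\in[0,1]$.

Let $\Sigma$ be the union of $[-i\eta,i\eta]$ and a compact real interval
extending beyond both discs. We pass from $V$ to $V_G$ in three stages.
\begin{description}
\item[i)] Multiply the weights $e^{\pm V/\epsilon}$ outside $\Sigma$ by
$\lambda$, and lower $\lambda$ from $1$ to $0$.
\item[ii)] Keep $\lambda=0$, and lower $s$ from $1$ to $0$.
\item[iii)] With the potential $V_G$ and the cycle $i\R$, raise $\lambda$ to $1$.
\end{description}
In the last stage $\re\xi>0$ on $i\R\setminus\{0\}$, because $\re V_G$ and $\re g$
both increase with $|z|$ there. Hence the analysis of Section 4.1 applies
uniformly along the whole path, and $\mZ$ never vanishes.

In stages i) and iii), \eqref{var} expresses $\partial_\lambda\log\mZ$ as an
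integral over the contour outside $\Sigma$. Let $\mathbf s$ be the column of $S$
which has no jump there. The integrand is $\pm(2\pi i)^{-1}\mathbf s'\wedge\mathbf s$
times the off-diagonal entry of the jump of $S$ at $\lambda=1$. The column
$\mathbf s$ is analytic and uniformly bounded near that part of the contour. So
these stages contribute $O(e^{-c/\epsilon})$.

In stage ii) the measure $d\tilde m$ has compact support. On a large circle
\eqref{var} gives
\[
\partial_s\log\mZ=\frac1\epsilon\oint(V-V_G)
\Big(\frac{g'}{\epsilon}+(S^{-1}S')_{11}\Big)\frac{dz}{2\pi i},
\]
which has a uniform expansion in powers of $\epsilon$.

We integrate over $s$ and add \eqref{gauss} and the expansion of
$\log G(\nu+1)$. The terms in $\epsilon^{-2}\log\epsilon$ cancel, and
\[
\log\tau\sim\frac x\epsilon\log2\pi+\frac1{12}\log\epsilon
+\sum_{k\geq-2}\epsilon^kf_k(x)
\]
with holomorphic $f_k$. For real $x$ take $\epsilon=x/n$. By Theorem 1 the left
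side is then $\log Z_n$. In the regular one-cut case, the logarithm of the ratio
of $Z_n$ to its Gaussian value has an expansion in even powers of $1/n$
\cite{em,bi,bg}. This identifies the $f_k$ and shows that the odd ones vanish.
Theorem 3 is proved.

\section{Critical points and global regularity}

The series \eqref{formal} ceases to describe the model at a phase transition.
We now show that the exact solution continues through all of them. The first
step is modelled on the weight of the associated Hermite polynomials \cite{aw}.

\begin{lem}
Let $V$ be real and $\mC=\gamma_j-\bar\gamma_j$. If $\mZ(\nu)\neq0$ for
$0<\nu<1$, then $\mZ(\nu)>0$ for all $\nu\geq0$.
\end{lem}

\begin{proof}
For real $\nu$, the series \eqref{det} and the jumps \eqref{jump} are symmetric
under complex conjugation. So $\mZ$ is real and $\overline{Y(\bar z)}=Y(z)$. We
have $\mZ(0)=1$ and $\mZ(1)>0$. Let $(0,\nu_*)$ be the largest interval on which
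$\mZ\neq0$, so that $\nu_*>1$.

For $\nu$ in this interval the second column of $Y$ is holomorphic in $\C_+$ and
continuous up to $\R$. From \eqref{jump} and $\det Y=1$ we get
$Y^2_+\wedge Y^2_-=-2\pi iAe^V$ on $\R$. For the upper boundary values this reads
\begin{equation}\label{wr}
\im\big(Y_{12}\overline{Y_{22}}\big)=-\pi Ae^V<0 .
\end{equation}
Thus $Y_{22}$ has no real zeros. Since $Y_{22}\sim z^{-\nu}$ locally uniformly in
$\nu$, its number of zeros in $\C_+$ is constant on $(0,\nu_*)$. At $\nu=1$ it is
a multiple of $\int_\R e^{V(w)}(z-w)^{-1}dw$, which has no zeros in $\C_+$.

Hence $Y_{12}/Y_{22}=(Y_1)_{12}/z+O(z^{-2})$ is holomorphic in $\C_+$. Integrate
it around a large half-disc and take imaginary parts. By \eqref{wr} and
\eqref{y1},
\[
\nu\,\frac{\mZ(\nu+1)}{\mZ(\nu)}=A\int_\R\frac{e^{V(z)}}{|Y_{22}(z)|^2}\,dz>0,
\qquad0<\nu<\nu_* .
\]
If $\nu_*$ were finite we would have $\mZ(\nu_*)=0$, contradicting this
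inequality at $\nu=\nu_*-1$.
\end{proof}

\begin{teh}
Suppose that $V''\neq0$ at every global maximum of $V$ on $\R$, and let $\mC$ be
adapted. There is an $\epsilon_0>0$ such that
\[
\tau(\epsilon,x)>0\qquad\text{for all }x\geq0\text{ and }0<\epsilon<\epsilon_0 .
\]
Consequently $u$ and $v$ are real analytic on $x\geq0$, and $v>0$ for
$x\geq\epsilon$.
\end{teh}

\begin{proof}
By Lemma 2 it suffices to show that $\mZ(\nu)\neq0$ for $0\leq\nu\leq1$. The map
$Y(z)\mapsto\kappa^{-\nu\sigma_3}Y(\kappa z)$, $\kappa>0$, shows that solvability
is invariant under rescaling $z$. By Lemma 1 we may therefore replace
$V/\epsilon$ by
\[
V_\epsilon(z):=V(\kappa z)/\epsilon,\qquad\kappa^2:=\epsilon/|V''(0)|,
\]
which tends to $V_0$ as $\epsilon\to0$. Because $\mC$ is adapted and
$V''(0)\neq0$, its paths can be chosen so that $\re V_\epsilon\geq c|z|^2$ on the
rescaled cycle. For small $\delta$ we also have $V_\epsilon\leq-cz^2$ for real
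$|z|\leq\delta\epsilon^{-1/2}$.

On $\R$ write $f_1=zf_2+e$, where $e=(1-\nu)H_{\nu-2}(|z|)$. Then
\begin{equation}\label{split}
K(z,w)=f_2(z)f_2(w)+\frac{e(z)f_2(w)-f_2(z)e(w)}{z-w},\qquad z,w\in\R .
\end{equation}
Uniformly for $0\leq\nu\leq1$, as $z\to\pm\infty$ we have
\[
f_2=O(1),\qquad f_2'=O(z^{-1}),\qquad e=O(z^{-1}),\qquad e'=O(z^{-2}).
\]
On $\C_\pm$ both $f$ and $f'$ are bounded. It follows that
$|K(z,w)|\leq C\rho_0(z)\rho_0(w)$ on the whole contour, with
$\rho_0:=1+|z|^{-1/2}$ and $C$ independent of $\nu$ and $\epsilon$.

Split $dm=dm'+dm''$, where $dm''$ is the positive measure $Ae^{V_\epsilon}dz$
restricted to real $|z|>\delta\epsilon^{-1/2}$. By dominated convergence
$\int\rho_0^2|dm'|\to0$. The mass of $dm''$ stays bounded, since the other global
maxima are non-degenerate. On its support \eqref{split} gives
$K(z,w)=f_2(z)f_2(w)+O(\epsilon)$. Applying Hadamard's inequality to \eqref{det}
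we obtain
\[
\mZ(\nu)=1+\int f_2^2\,dm''+o(1),
\]
uniformly for $0\leq\nu\leq1$. As $f_2$ is real on $\R$, this is positive for
small $\epsilon$.
\end{proof}

For example, after a translation Theorem 4 applies to the double well
$V=z^2-z^4/4$. It gives one analytic solution of the string equations which runs
from the two-cut phase, through the merging of the cuts, into the one-cut phase.
This solution passes through the recurrence coefficients at every lattice point.

Three questions are not settled here. Theorem 2 classifies interpolations only
at the integers. We do not know whether Theorem 4 holds for all $\epsilon$, or
for degenerate maxima. Finally, we have not derived the asymptotics of $\tau$ at
non-integer $x/\epsilon$ in the multi-cut and double scaling regimes.

\end{document}
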